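\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\def\Xint#1{\mathchoice
   {\XXint\displaystyle\textstyle{#1}}%
   {\XXint\textstyle\scriptstyle{#1}}%
   {\XXint\scriptstyle\scriptscriptstyle{#1}}%
   {\XXint\scriptscriptstyle\scriptscriptstyle{#1}}%
   \!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
     \vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mod}{\mathrm{Mod}_{p,\mu}}

\begin{document}
\title[Weak Gradients and an Explicit Weight]{A short proof that the $p$-weak gradient depends on $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Di Marino and Speight: for each $\alpha>0$, some weight on $\R^n$ lies in $A_p$ for every $p>1+\alpha$, although it makes the non constant curves $p$-negligible for every $p\leq 1+\alpha$. The weight is given by one formula in all dimensions, and the $A_p$ condition follows from Minkowski's inequality. The consequences for weak gradients are also proved directly.
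\end{abstract}
\maketitle

\section{Introduction}

On a metric measure space, the role of the norm of the gradient is played by the $p$-weak gradient, which controls a function along all curves outside a family of $p$-modulus zero \cite{KM98}. The exceptional families change with $p$, and it was asked in \cite{BB11}, \cite{AGS13} whether the weak gradient can change too. Di Marino and Speight \cite{DS15} showed that it can, even for a doubling measure on Euclidean space. For a condition on the space which excludes this behaviour, see \cite{GN22}.

The purpose of this note is to give a simpler proof of their result, which reads as follows.

\begin{theorem}[{\cite[Theorem 1]{DS15}}]\label{main}
For every $n\in\mathbb{N}$ and $\alpha>0$ one can find a Borel weight $w\colon\R^n\to[0,\infty)$, with $\mu=w\mathcal{L}^n$ doubling, which has both of the following properties.
\begin{itemize}
\item If $p\leq 1+\alpha$, the family $\Gamma_c$ of all non constant absolutely continuous curves in $\R^n$ satisfies $\Mod(\Gamma_c)=0$, and every function has $p$-weak gradient zero.
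\item If $p>1+\alpha$, then $w$ is an $A_p$-weight, $\mu$ admits a weak $p$-Poincar\'e inequality, and the $p$-weak gradient of each Lipschitz function equals its slope $\mu$-almost everywhere.
\end{itemize}
\end{theorem}

We first fix the terminology. Curves are absolutely continuous maps from a compact interval to $\R^n$, and $\int_\gamma g=\int g(\gamma(t))|\dot\gamma(t)|\dd t$. A barred integral is an average. Integrals over subsets of $\R^n$ are taken with respect to Lebesgue measure unless another measure is shown, and $|B|=\mathcal{L}^n(B)$. Constants $C$ depend only on $n$ and the exponents involved.

\begin{definition}
The $p$-modulus $\Mod(\Gamma)$ of a family of curves is the infimum of $\int g^p\dd\mu$ over the Borel functions $g\geq0$ such that $\int_\gamma g\geq1$ for all $\gamma\in\Gamma$.
\end{definition}

We use two basic facts due to Fuglede \cite{Fug57}. The modulus is countably subadditive, and $\Mod(\Gamma)=0$ exactly when some Borel function $g\geq 0$ in $L^p(\mu)$ has $\int_\gamma g=\infty$ for all $\gamma\in\Gamma$.

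\begin{definition}
A $p$-upper gradient of $f\colon\R^n\to\R$ is a Borel function $g\geq0$ such that
\begin{equation}\label{ug}
|f(\gamma(b))-f(\gamma(a))|\leq\int_\gamma g
\end{equation}
for all curves $\gamma\colon[a,b]\to\R^n$ outside a family of $p$-modulus zero. The $p$-weak gradient of $f$ is the smallest, up to $\mu$-null sets, of its $p$-upper gradients in $L^p_{\mathrm{loc}}(\mu)$.
\end{definition}

\begin{definition}
For $p>1$, we call $w$ a Muckenhoupt $A_p$-weight if
\begin{equation}\label{Ap}
\sup_B\left(\dashint_B w\right)\left(\dashint_B w^{1/(1-p)}\right)^{p-1}<\infty,
\end{equation}
where $B$ ranges over all balls.
\end{definition}

The measure $\mu$ is doubling if $0<\mu(2B)\leq C\mu(B)<\infty$ for all balls $B$. The slope of a locally Lipschitz function is $|\nabla f|(x)=\limsup_{y\to x}|f(y)-f(x)|/|y-x|$. By Rademacher's theorem it is almost everywhere the norm of the usual gradient. A weak $p$-Poincar\'e inequality holds if, for some $\lambda\geq1$,
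\begin{equation}\label{PI}
\dashint_B|f-f_B|\dd\mu\leq Cr\left(\dashint_{\lambda B}|\nabla f|^p\dd\mu\right)^{1/p}
\end{equation}
for all balls $B$ of radius $r>0$ and all $f$ locally Lipschitz on $\lambda B$. Here $f_B=\dashint_B f\dd\mu$.

The weight in \cite{DS15} is built on $\R$ by induction. At each stage a thin copy of $|x|^\alpha$ is inserted at a new rational, using two radii adapted to the previous stage. The $A_p$ constants of consecutive stages are compared, separately on short and on long intervals, and further integrability estimates for the limit give the statement about modulus. The example is then carried to $\R^n$ by the lattice property of $A_p$-weights \cite{KKM}, of which an elementary proof was later given in \cite{BBS20}. We know of no other proof of the whole of Theorem \ref{main} in the literature.

We keep two ideas from \cite{DS15}: the weight should vanish to order $\alpha$ on every rational coordinate hyperplane, and the case $p=1+\alpha$ calls for a logarithmic test function. We replace the induction by a series. If $d_1,d_2,\dots$ are the distances to these hyperplanes, then $w$ is a negative power of $\sum_k2^{-k}d_k^{-1/2}$. For $1\leq t<2$, the $L^t$ average of each term on a ball is at most a fixed multiple of its infimum there. By Minkowski's inequality this property passes to the sum with the same constant, so the interaction between different zeros never has to be examined. The square root is there to bring the relevant exponents into the range $t\geq1$, where Minkowski's inequality is valid.

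The ingredients are familiar. That $A_1$-weights form a convex cone, and that their negative powers are Muckenhoupt weights bounded by a multiple of their averages, is standard; see \cite{CN95} for the latter. For $n=1$ one could also obtain a suitable weight from the theorem of Coifman and Rochberg on powers of maximal functions \cite{CR80}, at the cost of invoking that theorem. We use none of these results. Moreover, as we recall it, a negative power of a series of this kind appears among the examples on the real line in \cite{BB15}, where it makes all curves negligible. We have not rechecked that passage, and we claim no priority for the formula. The point of this note is that such a formula gives all of Theorem \ref{main}, with the sharp threshold, in a few lines.

Sections 2--4 define the weight and prove the statements about modulus and $A_p$. The remaining assertions are deduced in \cite{DS15} from the admissibility of $A_p$-weights \cite{HKM93} and a theorem of Cheeger \cite{Che99}. The same deduction applies here, but Section 5 shows that neither result is needed.

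\section{Definition of the weight}

Let $(i_k,q_k)_{k\geq1}$ enumerate $\{1,\dots,n\}\times\mathbb{Q}$ and put $d_k(x)=|x_{i_k}-q_k|$. Define
\[
v=\sum_{k=1}^\infty 2^{-k}d_k^{-1/2},\qquad w=v^{-2\alpha},\qquad \mu=w\mathcal{L}^n.
\]
Here $v$ takes values in $(0,\infty]$, and $w=0$ where $v=\infty$. Thus $w\colon\R^n\to[0,\infty)$ is Borel. We will see in \eqref{mink} that $v$ is locally integrable, so $w>0$ almost everywhere. Keeping only one term of the series gives
\begin{equation}\label{zero}
w\leq 4^{k\alpha}d_k^{\alpha}\qquad\text{for every }k.
\end{equation}

\section{The $p$-modulus vanishes for small $p$}

This section uses nothing about $w$ except \eqref{zero}.

\begin{proposition}\label{small}
If $p\leq1+\alpha$, then $\Mod(\Gamma_c)=0$.
\end{proposition}

\begin{proof}
For $k,N\in\mathbb{N}$, let $\Gamma_{k,N}$ consist of the curves in $[-N,N]^n$ along which $d_k$ vanishes somewhere but not identically. A non constant curve has a non constant coordinate, and this coordinate takes a rational value. So the families $\Gamma_{k,N}$ cover $\Gamma_c$, and it is enough to show that each has modulus zero.

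Let $\varphi(t)=1/(t\log(1/t))$ for $0<t<1/2$ and $\varphi(t)=0$ otherwise. Let $g=\varphi\circ d_k$ on $[-N,N]^n$ and $g=0$ elsewhere. Since $\varphi\geq1$ on $(0,1/2)$, we have $\varphi^p\leq\varphi^{1+\alpha}$. Hence, by \eqref{zero},
\[
\int g^p\dd\mu\leq 2\cdot4^{k\alpha}(2N)^{n-1}\int_0^{1/2}\frac{\mathrm{d}t}{t\,(\log(1/t))^{1+\alpha}}<\infty.
\]
If $\gamma\in\Gamma_{k,N}$, then $u=d_k\circ\gamma$ is absolutely continuous, $|u'|\leq|\dot\gamma|$ almost everywhere, and the image of $u$ contains $(0,\delta)$ for some $\delta>0$. Changing variables,
\[
\int_\gamma g\geq\int\varphi(u(t))\,|u'(t)|\dd t\geq\int_0^\delta\varphi=\infty.
\]
Therefore $\Mod(\Gamma_{k,N})=0$.
\end{proof}

Inequality \eqref{ug} is trivial on constant curves. So for $p\leq1+\alpha$ the zero function is a $p$-upper gradient, and hence the $p$-weak gradient, of every function.

\section{The weight is in $A_p$ for large $p$}

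We begin with the usual estimate for a single power of the distance to a hyperplane.

\begin{lemma}\label{power}
For $0<\theta<1$, every ball $B=B(z,r)$ and every $k$,
\[
\dashint_B d_k^{-\theta}\leq C(n,\theta)\,(d_k(z)+r)^{-\theta}.
\]
\end{lemma}

\begin{proof}
Write $D=d_k(z)+r$, so that $D-2r\leq d_k\leq D$ on $B$. If $D\geq3r$, then $d_k\geq D/3$ on $B$ and we are done. If $D<3r$, then
\[
\int_B d_k^{-\theta}\leq(2r)^{n-1}\int_{-D}^{D}|t|^{-\theta}\dd t\leq\frac{3(2r)^n}{1-\theta}\,D^{-\theta}.\qedhere
\]
\end{proof}

For a ball $B=B(z,r)$ we set
\[
V_B=\sum_{k=1}^\infty2^{-k}(d_k(z)+r)^{-1/2},\qquad W_B=V_B^{-2\alpha}.
\]
Comparing term by term, we see that $0<V_B\leq r^{-1/2}$ and that $V_B\leq v$ on $B$.

\begin{proposition}\label{large}
If $p>1+\alpha$, then every ball $B$ satisfies
\begin{equation}\label{key}
\sup_B w\leq W_B\qquad\text{and}\qquad\left(\dashint_B w^{1/(1-p)}\right)^{p-1}\leq\frac{C}{W_B}.
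\end{equation}
In particular, $w$ is an $A_p$-weight.
\end{proposition}

\begin{proof}
The first inequality restates that $V_B\leq v$ on $B$. For the second, let $s=2\alpha/(p-1)$, so that $w^{1/(1-p)}=v^s$, and let $t=\max\{s,1\}$. Since $p>1+\alpha$, we have $t<2$. H\"older's inequality, Minkowski's inequality and Lemma \ref{power} with $\theta=t/2$ give in turn
\begin{equation}\label{mink}
\left(\dashint_B v^s\right)^{1/s}\leq\left(\dashint_B v^t\right)^{1/t}\leq\sum_{k=1}^\infty2^{-k}\left(\dashint_B d_k^{-t/2}\right)^{1/t}\leq CV_B.
\end{equation}
Raising this to the power $s(p-1)=2\alpha$ completes the proof of \eqref{key}. The product of the two inequalities in \eqref{key} gives \eqref{Ap}.
\end{proof}

\section{Identification of the weak gradient for large $p$}

Fix $p>1+\alpha$. The bounds \eqref{key} reduce the remaining assertions to standard arguments for Lebesgue measure; compare \cite[Appendix A]{BB11}. The link is H\"older's inequality which, combined with \eqref{key}, shows that for every ball $B$ and every Borel function $h\geq0$,
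\begin{equation}\label{holder}
\left(\dashint_B h\right)^p\leq\left(\dashint_B h^pw\right)\left(\dashint_B w^{1/(1-p)}\right)^{p-1}\leq\frac{C}{W_B|B|}\int_B h^p\dd\mu.
\end{equation}

\begin{proposition}\label{admissible}
The measure $\mu$ is doubling and admits a weak $p$-Poincar\'e inequality.
\end{proposition}

\begin{proof}
By \eqref{key}, and \eqref{holder} with $h=1$, we have $\mu(B)\leq W_B|B|\leq C\mu(B)$. Also $V_{2B}\geq V_B/\sqrt2$, so $W_{2B}\leq2^\alpha W_B$. Hence $\mu$ is doubling.

Let $B$ have radius $r$, let $f$ be locally Lipschitz on $2B$, and let $c$ be the Lebesgue average of $f$ on $B$. We use the bound $w\leq C\mu(B)/|B|$ on $B$, then the classical $L^1$ Poincar\'e inequality on a ball, and then \eqref{holder}:
\[
\dashint_B|f-c|\dd\mu\leq C\dashint_B|f-c|\leq Cr\dashint_B|\nabla f|\leq Cr\left(\dashint_B|\nabla f|^p\dd\mu\right)^{1/p}.
\]
Replacing $c$ by $f_B$ at most doubles the left side. As $\mu$ is doubling, \eqref{PI} follows with $\lambda=2$.
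\end{proof}

\begin{proposition}\label{slope}
The $p$-weak gradient of a Lipschitz function $f\colon\R^n\to\R$ is $|\nabla f|$.
\end{proposition}

\begin{proof}
Along any curve, $|(f\circ\gamma)'|\leq|\nabla f|(\gamma)\,|\dot\gamma|$ almost everywhere. So the bounded Borel function $|\nabla f|$ is a $p$-upper gradient of $f$.

Let $g\in L^p_{\mathrm{loc}}(\mu)$ be another one. Choose a Borel function $h\geq0$ in $L^p(\mu)$ with infinite integral on each curve for which \eqref{ug} fails. For $\varepsilon>0$, the function $G=g+\varepsilon h$ satisfies \eqref{ug} on every curve, and it is locally Lebesgue integrable by \eqref{holder}. For a unit vector $e$, a ball $B$ and $t>0$, we apply \eqref{ug} to the segments $[x,x+te]$ and integrate over $x\in B$:
\[
\int_B\frac{|f(x+te)-f(x)|}{t}\dd x\leq\frac1t\int_0^t\left(\int_{B+\tau e}G\right)\dd\tau.
\]
Letting $t\to0$ and then $\varepsilon\to0$, we obtain $\int_B|\partial_ef|\leq\int_Bg$ by dominated convergence. As $B$ is arbitrary, $|\partial_ef|\leq g$ almost everywhere. Taking the supremum over a countable dense set of unit vectors gives $|\nabla f|\leq g$ Lebesgue almost everywhere, and hence $\mu$-almost everywhere.
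\end{proof}

Propositions \ref{small}--\ref{slope} establish every assertion of Theorem \ref{main}.

\end{document}
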